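\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cgp}{\textsc{Capacitated Graph Pricing}\xspace}
\newcommand{\lsp}{\textsc{L-Sided Pricing}\xspace}
\newcommand{\chp}{\textsc{Capacitated $k$-Hypergraph Pricing}\xspace}
\newcommand{\val}{\texttt{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Tight Approximations for Graph Pricing With Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
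In capacitated graph pricing, a seller has $\mu_v$ copies of each item $v$, and each customer has a budget and wants one bundle of at most two items. The seller prices the items and then picks which customers to serve, among those who can pay, so as to maximize revenue without exceeding any supply. The outcome need not be envy-free. Friggstad and Mahboub (2019) gave an 8-approximation and asked whether capacities push the hardness of the problem above 4, the threshold that Lee (2015) established for unlimited supply under the Unique Games conjecture.

We show that they do not. Our main result is a deterministic 4-approximation for arbitrary capacities, which is the best possible ratio under that conjecture. The algorithm rounds a linear program in which congestion at an item is bounded by the probability that the item is cheap. Revenue lost to congestion is then recovered from customers who pay for both of their items.

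For bundles of size at most $k$ we improve the known $O(k^2)$-approximation to $O(k)$, which is optimal up to a constant factor and answers a second question of Friggstad and Mahboub. We also show that the one-sided problem underlying their algorithm has approximation threshold exactly $\ee/(\ee-1)$.
\end{abstract}

\section{Introduction}

A seller with a finite inventory has two decisions to make: what to charge, and whom to serve. We study these decisions for \emph{single-minded} customers. There is a set $V$ of items, and $\mu_v \in \mathbb Z_{\geq 0} \cup \{\infty\}$ copies of item $v$ are in stock. There is also a set $E$ of customers. Customer $e$ has a budget $b_e \geq 0$ and wants one particular bundle of items, which we also denote by $e$. A solution consists of prices $p : V \to \mathbb R_{\geq 0}$ and a set $F \subseteq E$ of served customers. It is {\bf feasible} if it meets two requirements:
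\begin{itemize}
\item {\bf Budgets}: every $e \in F$ has $p(e) := \sum_{v \in e} p(v) \leq b_e$.
\item {\bf Capacities}: every $v \in V$ lies in at most $\mu_v$ members of $F$.
\end{itemize}
The seller collects $\sum_{e \in F} p(e)$ and wants this revenue to be as large as possible. Envy-freeness is not required, so a customer who could pay may still be turned away.

When bundles have size two, customers are the edges of a graph on $V$. With unlimited supply this case is well understood. Balcan and Blum \cite{BB07} obtain a 4-approximation by giving away a random half of the items and pricing the rest optimally, and Lee \cite{Lee15} proved that no smaller constant is achievable under the Unique Games conjecture. With limited supply, the free items run out and the priced items compete for them. Friggstad and Mahboub \cite{FM19} handle this competition by local search at the cost of a further factor of 2. To our knowledge, their ratio of 8 has not been improved. We show that no further factor needs to be lost.

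\subsection{Our Results}\label{sec:results}

Our main subject is the following problem from \cite{FM19}.
\begin{definition}
\cgp is the pricing problem above in which $G = (V,E)$ is a graph, possibly with parallel edges.
\end{definition}

\begin{theorem}\label{thm:main}
\cgp admits a deterministic polynomial-time 4-approximation.
\end{theorem}

The theorem makes no assumption on the capacities, and it remains true if some customers want a single item (Appendix \ref{app:loops}). Unlimited supply is a special case, so by \cite{Lee15} the constant 4 is optimal under the Unique Games conjecture. Theorem \ref{thm:main} also improves each of the special-case ratios in \cite{FM19}: $7.8096$ for simple graphs with uniform capacities, $4 \cdot \frac{2C-1}{C} + \eps$ for capacities bounded by a constant $C \geq 2$, and $4 + \eps$ for simple graphs with large capacities.

Here is the idea. A linear program gives each vertex a distribution over prices. A random half of the vertices are \emph{active} and draw their prices from these distributions, while the rest are free. Suppose an active vertex $u$ wants to sell an edge $uv$, and let $t$ be the probability that a price drawn for $v$ would leave this edge affordable. To get a 4-approximation, the sale should succeed with probability $1/2$.

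If $v$ is free, we let it favour the edges with the least unspent budget. Our LP ensures that the edges ranked ahead of $uv$ use at most a $t$ fraction of the capacity of $v$, and only half of them are requested. So the sale succeeds with probability at least $1 - t/2$. If $v$ is active, the edge is affordable with probability $t$. Competition at $v$ then costs a factor of $3/4$, and odd cycles among active vertices cost a factor of $2/3$. The total is
\[ \frac12 \left(1 - \frac t2\right) + \frac12 \cdot t \cdot \frac34 \cdot \frac23 = \frac12, \]
whatever the value of $t$.

We next consider larger bundles.
\begin{definition}
\chp is the pricing problem above in which every bundle has between $1$ and $k$ items.
\end{definition}
Friggstad and Mahboub note an $O(k^2)$-approximation for this problem. It contains both unlimited-supply pricing and $k$-set packing, each of which has nearly linear hardness in $k$. They ask whether the two sources of hardness multiply, or whether $O(k)$ is attainable.

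\begin{theorem}\label{thm:hyper}
\chp admits a randomized polynomial-time $O(k)$-approximation.
\end{theorem}

This is optimal up to a constant factor. If all budgets and capacities equal 1, the optimal revenue is the maximum number of pairwise disjoint bundles. Lee, Svensson and Thiery \cite{LST24} proved that, for every $\eps > 0$ and all large enough $k$, this number cannot be approximated within $k/(12+\eps)$ unless ${\bf NP} \subseteq {\bf BPP}$.

Finally, we determine how far the approach of \cite{FM19} can be taken. That approach turns any $\alpha$-approximation for the following problem into a $4\alpha$-approximation for \cgp.
\begin{definition}
\lsp is \cgp in a bipartite graph $(L \cup R, E)$, with the restriction that every vertex of $R$ has price $0$.
\end{definition}
In \cite{FM19} this problem is shown to be 2-approximable and {\bf APX}-hard.

\begin{theorem}\label{thm:lsp}
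\lsp admits a deterministic polynomial-time $\frac{\ee}{\ee-1}$-approximation. For every $\eps > 0$, it is {\bf NP}-hard to approximate within $\frac{\ee}{\ee-1} - \eps$, even in simple graphs.
\end{theorem}

Hence a black-box use of that reduction cannot give a ratio below $4\ee/(\ee-1) \approx 6.33$ unless ${\bf P} = {\bf NP}$. Both halves of Theorem \ref{thm:lsp} are short adaptations of known arguments, credited below.

\subsection{Related Work}

The algorithmic study of single-minded pricing goes back to Guruswami {\em et al.} \cite{GHKKKM05}. For unlimited supply and bundles of size at most $k$, Balcan and Blum \cite{BB07} gave an $O(k)$-approximation, and Chalermsook, Laekhanukit and Nanongkai \cite{CLN13} proved $\Omega(k^{1-\eps})$-hardness. For graphs, Khandekar {\em et al.} \cite{KKMS09} proved hardness $2 - \eps$ under the Unique Games conjecture, and Lee \cite{Lee15} raised this to $4 - \eps$. A recent preprint \cite{OAI26} announces a proof of the conjecture. If it is correct, then beating Theorem \ref{thm:main} by any constant is {\bf NP}-hard. None of our proofs depend on it.

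For limited supply, Cheung and Swamy \cite{CS08} round the welfare LP to obtain envy-free solutions, losing a factor logarithmic in the largest capacity. Elbassioni, Fouz and Swamy \cite{EFS10} prove similar bounds for general valuations without envy-freeness. When every vertex of $R$ has capacity 1, \lsp is the \emph{Max-Buy} problem. For that problem, $\frac{\ee}{\ee-1}$-approximations are due to Aggarwal {\em et al.} \cite{AFMZ04} for unlimited supply, and to \cite{EFS10} and Fernandes and Schouery \cite{FS13} for limited supply. The algorithm in Theorem \ref{thm:lsp} extends their guarantee to arbitrary capacities on $R$. The hardness proof combines the cyclic-shift reduction of Kapralov, Post and Vondr\'ak \cite{KPV13} with geometrically separated budgets, as used in \cite{KKMS09,Lee15}.

The closest work to ours is \cite{FM19}. Our relaxation extends their LP for \lsp, and we follow them in sampling prices and then exhibiting a fractional matching. The random set of free items comes from \cite{BB07}. Lee \cite{Lee15} used an LP to slightly beat the ratio 4 for a related uncapacitated problem with few labels. Our treatment of overloaded vertices is a form of contention resolution \cite{CVZ14}, and our factor of $2/3$ comes from the classical odd-cycle argument for fractional matchings (see \cite{Sch03}). For hypergraphs we use rounding with alterations in the style of Bansal {\em et al.} \cite{BKNS12}. The new ingredients in Theorem \ref{thm:main} are the constraint that ties congestion to the price distribution and the analysis that trades one against the other.

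\subsection{Organization}
Section \ref{sec:prelim} fixes notation and discretizes the prices. Theorems \ref{thm:main}, \ref{thm:hyper} and \ref{thm:lsp} are proved in Sections \ref{sec:lp}, \ref{sec:hyper} and \ref{sec:lsp}, respectively. Single-item customers are treated in Appendix \ref{app:loops} and derandomization in Appendix \ref{app:derand}.

\section{Preliminaries}\label{sec:prelim}

Let $n = |V|$ and $m = |E|$, and let $\OPT$ be the optimal revenue. Budgets are rational, and we assume the largest budget $B$ is positive. We delete vertices of capacity 0 together with their edges and lower capacities exceeding $m$ to $m$, so that $1 \leq \mu_v \leq m$ for all $v$. For graphs, we add isolated vertices so that $n$ is even and $n \geq 4$.

We write $e = uv$ to name the endpoints of an edge, even if other edges join $u$ and $v$. The set of edges containing $v$ is $\delta(v)$. For a vector $x$ and an index set $S$ we put $x(S) = \sum_{i \in S} x_i$. We write $s_+ = \max(s,0)$, and $\one[\cdot]$ is the indicator of an event.

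An edge $e$ is {\bf affordable} under $p$ if $p(e) \leq b_e$. A {\bf $\mu$-matching} is a set of edges with at most $\mu_v$ members in each $\delta(v)$. Let $\val(p)$ be the best revenue obtainable with prices $p$. In a graph, this is the maximum weight of a $\mu$-matching of affordable edges under the weights $p(e)$. We use two standard facts \cite{Sch03}. A maximum-weight $\mu$-matching in any graph can be found in polynomial time. In a bipartite graph, the polytope $\{z \in [0,1]^E : z(\delta(v)) \leq \mu_v \text{ for all } v\}$ is integral.

\subsection{Reduction to Finitely Many Prices}

Suppose each vertex $v$ comes with a finite list $P_v \subseteq \mathbb Q_{\geq 0}$ of allowed prices, with $0 \in P_v$. Let $\OPT_P$ be the best revenue subject to $p(v) \in P_v$ for all $v$.

\begin{lemma}\label{lem:grid}
Let $\gamma = B/(6nm)$ and $P_v = \{0, \gamma, 2\gamma, \ldots, B\}$ for every vertex $v$ of a \cgp instance. Then $\OPT_P \geq \left(1 - \frac{1}{3n}\right) \OPT$.
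\end{lemma}
\begin{proof}
Take an optimal solution $(p^*, F^*)$ in which vertices not touched by $F^*$ have price 0. All prices are then at most $B$. Rounding each down to a multiple of $\gamma$ preserves feasibility and loses at most $2\gamma m = B/(3n)$. Finally, $\OPT \geq B$, since we can sell a single edge of budget $B$ by pricing one endpoint at $B$ and the other at 0.
\end{proof}

The rounding below does slightly better than $1/4$, by enough to absorb this loss.

\section{The LP-Based Algorithm for Graphs}\label{sec:lp}

Fix lists $P_v$ as above. An {\bf offer} is a triple $a = (e,u,q)$ with $e = uv \in E$, $q \in P_u$ and $q \leq b_e$. It stands for selling $e$ while $u$ has price $q$. We call $u$ its {\bf tail}, $v$ its {\bf head}, $q_a := q$ its {\bf price}, and $r_a := b_e - q$ its {\bf slack}. The slack is the most that the head can charge without losing the sale. Let $\Out(u,q)$ be the set of offers with tail $u$ and price $q$, and let $\In(v)$ be the set of offers with head $v$.

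The relaxation has a variable $y_{u,q}$ for giving $u$ the price $q$, and a variable $x_a$ for each offer. A sold edge corresponds to two offers, one from each endpoint.
\begin{alignat}{2}
\textbf{maximize:} \quad & \sum_a q_a x_a \tag{LP-Graph} \label{lp:graph} \\
\textbf{subject to:} \quad & \sum_{q \in P_u} y_{u,q} = 1 && \quad \forall~u \in V \label{lp:one} \\
& x_a \leq y_{u,q} && \quad \forall~u \in V,\ q \in P_u,\ a \in \Out(u,q) \label{lp:edge} \\
& x(\Out(u,q)) \leq \mu_u \, y_{u,q} && \quad \forall~u \in V,\ q \in P_u \label{lp:tail} \\
& x(\Out(u,q) \cap \In(v)) \leq \mu_v \, y_{u,q} && \quad \forall~u, v \in V,\ q \in P_u \label{lp:pair} \\
& \sum_{a \in \In(v) :\, r_a \leq r} x_a \leq \mu_v \sum_{q \in P_v :\, q \leq r} y_{v,q} && \quad \forall~v \in V,\ r \in \{r_a : a \in \In(v)\} \label{lp:slack} \\
& x, y \geq 0 \nonumber
\end{alignat}
Constraints \eqref{lp:one}--\eqref{lp:tail} are as in \cite{FM19}. Constraint \eqref{lp:pair} deals with parallel edges. The important one is \eqref{lp:slack}, which says that $v$ can accept offers of small slack only when its own price is small. Taking the largest $r$ in \eqref{lp:slack} also gives
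\begin{equation}\label{eq:load}
x(\In(v)) \leq \mu_v.
\end{equation}

\begin{lemma}\label{lem:relax}
The optimum of \eqref{lp:graph} is at least $\OPT_P$.
\end{lemma}
\begin{proof}
Let $(p,F)$ be feasible with prices from the lists. Set $y_{u,p(u)} = 1$ for every $u$, set $x_{(e,u,p(u))} = 1$ for every $e \in F$ and both endpoints $u$ of $e$, and set all other variables to 0. The objective value is $\sum_{e \in F} p(e)$. Constraints \eqref{lp:one}--\eqref{lp:pair} hold because $F$ is a $\mu$-matching. The left side of \eqref{lp:slack} is at most $\mu_v$. If it is nonzero, then some $e = uv \in F$ has $p(v) \leq b_e - p(u) \leq r$, and so the right side equals $\mu_v$.
\end{proof}

Algorithm \ref{alg:round} rounds a feasible solution $(x,y)$. We call the vertices of $A$ {\bf active}. Choosing exactly half of the vertices, a familiar device for maximum cut, provides the small surplus that pays for Lemma \ref{lem:grid}.

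\begin{algorithm}[H]
\begin{algorithmic}
\STATE let $A$ be a uniformly random subset of $V$ of size $n/2$
\STATE independently for each $u \in A$, set $p(u) = q$ with probability $y_{u,q}$
\STATE set $p(v) = 0$ for each $v \notin A$
\RETURN $p$ and a maximum-weight $\mu$-matching of affordable edges
\end{algorithmic}
\caption{Rounding Algorithm for \cgp.}
\label{alg:round}
\end{algorithm}

\begin{theorem}\label{thm:round}
For every feasible solution $(x,y)$ of \eqref{lp:graph}, Algorithm \ref{alg:round} satisfies
\[ \E[\val(p)] \geq \frac{3n-2}{12(n-1)} \sum_a q_a x_a. \]
\end{theorem}

\subsection{Rounding Analysis}\label{sec:analysis}

The analysis uses two deterministic lemmas, which we state now and prove in Section \ref{sec:lemmas}. The first lets each vertex spend its capacity twice, once on its own offers and once on offers made to it. This is possible because an active vertex is paid for every sold edge that touches it, no matter which endpoint made the offer.

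\begin{lemma}\label{lem:arcs}
Fix prices $p$ and a set $A \subseteq V$. For each affordable edge $e = uv$ and each of its endpoints $u$ that lies in $A$, form an arc $(e,u)$ from $u$ to $v$, with weight
\[ w_{(e,u)} = \begin{cases} p(u) & \text{if } v \notin A, \\ \frac23\, p(u) & \text{if } v \in A. \end{cases} \]
Let $z$ assign a value in $[0,1]$ to each arc. Suppose that, for every $v$, the arcs leaving $v$ have total value at most $\mu_v$, and so do the arcs entering $v$. Then $\val(p) \geq w \cdot z$.
\end{lemma}

The second lemma shares one unit of capacity among competing requests. Think of $\kappa(i,j)$ as the extent to which request $i$ yields to request $j$.

\begin{lemma}\label{lem:share}
Let a finite set $I$ be partitioned into groups, and write $i \not\sim j$ if $i$ and $j$ are in different groups. Let $\xi \in \mathbb R_{\geq 0}^I$ have total at most 1 in each group. Suppose $\kappa(i,j) \geq 0$ and $\kappa(i,j) + \kappa(j,i) \geq 1$ whenever $i \not\sim j$. Then
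\[ \sum_{i \in I} \xi_i \Big(1 - \sum_{j \not\sim i} \kappa(i,j)\, \xi_j\Big)_+ \leq 1. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:round}]
We build a vector $z$ for Lemma \ref{lem:arcs} and then bound its expected weight.

\medskip
\noindent{\bf Choosing the Fractional Arcs.}
Fix an outcome $(A,p)$ of positive probability. For an offer $a = (e,u,q)$, let
\[ X_a = \begin{cases} x_a / y_{u,q} & \text{if } u \in A \text{ and } p(u) = q, \\ 0 & \text{otherwise.} \end{cases} \]
By \eqref{lp:edge}, $X_a \leq 1$. By \eqref{lp:tail}, the offers with tail $u$ have total $X$-value at most $\mu_u$. By \eqref{lp:pair}, the offers with tail $u$ and head $v$ have total $X$-value at most $\mu_v$. The only thing that can go wrong is that several tails together overload one head.

For an offer $a$ with tail $u$ and head $v$, let $C(a)$ be the set of offers in $\In(v)$ whose tail is not $u$. Define
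\[ S_a = \frac{1}{\mu_v} \sum_{a' \in C(a) :\, r_{a'} \leq r_a} X_{a'}, \qquad T_a = \frac{1}{2\mu_v} \sum_{a' \in C(a)} X_{a'}, \]
and
\[ Z_a = \begin{cases} X_a (1 - S_a)_+ & \text{if } v \notin A, \\ X_a (1 - T_a)_+ & \text{if } v \in A \text{ and } p(v) \leq r_a, \\ 0 & \text{otherwise.} \end{cases} \]
If $Z_a > 0$ for $a = (e,u,q)$, then $u \in A$, $q = p(u)$, and $e$ is affordable. So the values $z_{(e,u)} := Z_{(e,u,p(u))}$ on the arcs of Lemma \ref{lem:arcs} account for all nonzero $Z_a$.

Since $Z \leq X$, each arc has value at most 1 and the arcs leaving $u$ have total value at most $\mu_u$. For the arcs entering $v$, apply Lemma \ref{lem:share} to $I = \In(v)$, grouped by tail, with $\xi_a = X_a/\mu_v$. Use $\kappa(a,a') = \one[r_{a'} \leq r_a]$ if $v \notin A$, and $\kappa(a,a') = 1/2$ if $v \in A$. In both cases we get $Z(\In(v)) \leq \mu_v$.

Lemma \ref{lem:arcs} now applies. Using $s_+ \geq s$, we obtain, for every outcome,
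\begin{equation}\label{eq:phi}
\val(p) \geq \Phi := \sum_a q_a Y_a,
\end{equation}
where, for an offer $a$ with head $v$,
\[ Y_a = \one[v \notin A] \cdot X_a (1 - S_a) + \tfrac23 \cdot \one[v \in A,\ p(v) \leq r_a] \cdot X_a (1 - T_a). \]

\medskip
\noindent{\bf Bounding the Expectation.}
Put $\beta = \frac{n}{4(n-1)}$. For distinct vertices $u, v, u'$, direct counting gives
\begin{align*}
\Prob[u \in A,\ v \notin A] &= \beta, & \Prob[u, u' \in A,\ v \notin A] &= \tfrac12 \beta, \\
\Prob[u, v \in A] &= \left(1 - \tfrac2n\right) \beta, & \Prob[u, u', v \in A] &= \left(\tfrac12 - \tfrac2n\right) \beta.
\end{align*}
Given $A$, the prices of distinct vertices are independent, and $\E[X_a \mid A] = x_a \cdot \one[u \in A]$ for each offer $a$ with tail $u$.

Fix an offer $a$ with tail $u$ and head $v$, and let
\[ t = \sum_{q \in P_v :\, q \leq r_a} y_{v,q} \in [0,1]. \]
The tail of each $a' \in C(a)$ differs from both $u$ and $v$. Hence, by \eqref{lp:slack} with $r = r_a$,
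\[ \E\big[\one[v \notin A] \cdot X_a (1 - S_a)\big] = x_a \Big(\beta - \frac{\beta}{2\mu_v} \sum_{a' \in C(a) :\, r_{a'} \leq r_a} x_{a'}\Big) \geq \beta x_a \left(1 - \frac t2\right). \]
Given any $A$ containing $v$, the event $p(v) \leq r_a$ has probability $t$ and is independent of $X_a(1 - T_a)$. Hence, by \eqref{eq:load},
\begin{align*}
\E\big[\one[v \in A,\ p(v) \leq r_a] \cdot X_a (1 - T_a)\big]
&= t \beta x_a \left( 1 - \frac2n - \left(\frac12 - \frac2n\right) \frac{x(C(a))}{2\mu_v} \right) \\
&\geq t \beta x_a \left(\frac34 - \frac1n\right).
\end{align*}
Adding the first bound to $2/3$ times the second gives
\[ \E[Y_a] \geq \beta x_a \left(1 - \frac t2 + \frac t2 - \frac{2t}{3n}\right) \geq \beta x_a \left(1 - \frac{2}{3n}\right) = \frac{3n-2}{12(n-1)} \, x_a. \]
Therefore $\E[\Phi] \geq \frac{3n-2}{12(n-1)} \sum_a q_a x_a$, and the theorem follows from \eqref{eq:phi}.
\end{proof}

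\subsection{Proof of Theorem \ref{thm:main}}

Use the lists of Lemma \ref{lem:grid}. Each has $6nm+1$ entries, so \eqref{lp:graph} has polynomial size and we can compute an optimal solution. By Lemmas \ref{lem:grid} and \ref{lem:relax} and the bound just proved,
\[ \E[\Phi] \geq \frac{3n-2}{12(n-1)} \cdot \frac{3n-1}{3n} \cdot \OPT = \frac{9n^2 - 9n + 2}{36n^2 - 36n} \cdot \OPT \geq \frac{\OPT}{4}. \]
Appendix \ref{app:derand} finds, in deterministic polynomial time, an outcome with $\Phi \geq \E[\Phi]$. By \eqref{eq:phi}, its prices satisfy $\val(p) \geq \OPT/4$. \qed

\subsection{Proofs of Lemmas \ref{lem:arcs} and \ref{lem:share}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:arcs}]
View the arcs as the edges of a bipartite graph, with tails in one copy of $V$ and heads in another. The conditions on $z$ say that it is a fractional $\mu$-matching in this graph. By integrality, there is a set $M$ of arcs with $w(M) \geq w \cdot z$ in which each $v$ has indegree at most $\mu_v$ and outdegree at most $\mu_v$.

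Split each vertex $v$ into $\mu_v$ copies, each with price $p(v)$, and attach the arcs of $M$ to copies as follows. First, for every edge $e = uv$ with both of its arcs in $M$, reserve one copy of $u$ and one copy of $v$ and place both arcs between them. This uses one incoming arc, one outgoing arc and one copy at each endpoint. So the remaining arcs can be attached to the unreserved copies in such a way that every copy has at most one incoming and at most one outgoing arc.

The arcs now form disjoint directed paths and cycles. In each of them we choose a matching whose covered copies have total price at least the weight of the component. Note that each copy is the tail of at most one arc, and that an arc weighs at most the price of its tail.
\begin{itemize}
\item On a path, take the first, third, fifth, \ldots\ arcs. These cover every tail.
\item On an even cycle, take alternate arcs. These cover every copy. On a cycle of length 2 this takes a single arc.
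\item On an odd cycle, take the matching that covers all copies except a cheapest one. The cycle has length at least 3, so the covered copies carry at least $2/3$ of its total price. Every copy on the cycle is a tail and so belongs to a vertex of $A$. The weight of the cycle is therefore exactly $2/3$ of its total price.
\end{itemize}
No two chosen arcs come from the same edge of $G$, since such a pair was made into a cycle of length 2. Let $F$ be the set of edges underlying the chosen arcs. These edges are affordable, and $F$ is a $\mu$-matching because each copy is covered at most once. Its revenue is the total price of the covered copies, which is at least $w(M)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:share}]
Let $J$ be the set of indices whose term is positive, and let $s_g \in [0,1]$ be the total of $\xi$ over the members of $J$ in group $g$. Restricting the inner sums to $J$ can only increase the expression. Since $\kappa(i,j) + \kappa(j,i) \geq 1$, the expression is at most
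\[ \sum_{i \in J} \xi_i - \sum_{i \in J} \ \sum_{j \in J :\, j \not\sim i} \kappa(i,j)\, \xi_i \xi_j \leq \sum_g s_g - \sum_{g < g'} s_g s_{g'}. \]
The right side is affine in each $s_g$, so its maximum over the unit cube is attained at a 0/1 vector. If that vector has $\ell$ ones, the value is $\ell - \binom{\ell}{2} \leq 1$.
\end{proof}

\section{Approximations for Larger Bundles}\label{sec:hyper}

We turn to \chp, and continue to refer to bundles as edges. Define
\[ \sigma(e) = \sum_{v \in e} \frac{1}{\mu_v}, \]
and call $e$ {\bf scarce} if $\sigma(e) \geq 1$ and {\bf ample} otherwise. Fix an optimal solution $(p^*, F^*)$. Let $\OPT_s$ and $\OPT_a$ be its revenue from scarce and from ample edges, so $\OPT = \OPT_s + \OPT_a$.

Each type of edge presents only one of the two difficulties. Scarce edges are hard to pack, but a sparse packing lets us charge each of them its whole budget. Ample edges are hard to price, but the edges that share one priced vertex can be packed with only a constant loss.

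\subsection{Scarce Edges}

\begin{lemma}\label{lem:scarce}
There is a randomized polynomial-time algorithm with expected revenue at least $\OPT_s/(24k)$.
\end{lemma}
\begin{proof}
Discard the ample edges. Let $x$ maximize $\sum_e b_e x_e$ subject to $0 \leq x \leq 1$ and $x(\delta(v)) \leq \mu_v$ for all $v$. The scarce edges of $F^*$ show that the optimum is at least $\OPT_s$. \emph{Pick} each edge $e$ with probability $x_e/(8k)$ and \emph{mark} each vertex $v$ with probability $1/\mu_v$, all independently. Sell a picked edge $e$ if
\begin{enumerate}
\item[(i)] $e$ contains a marked vertex,
\item[(ii)] no marked vertex of $e$ lies in another picked edge, and
\item[(iii)] each $v \in e$ lies in fewer than $\mu_v$ other picked edges.
\end{enumerate}
For each sold edge $e$, give one of its marked vertices the price $b_e$. All other prices are 0. By (ii), each sold edge pays exactly its budget, and by (iii) the capacities are respected.

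Condition on $e$ being picked. For $v \in e$, the number $N_v$ of other picked edges containing $v$ has mean at most $\mu_v/(8k)$. Condition (i) fails with probability at most $\ee^{-\sigma(e)} \leq 1/\ee$. Condition (ii) fails with probability at most $\sum_{v \in e} \E[N_v]/\mu_v \leq 1/8$. By Markov's inequality, the same sum bounds the probability that (iii) fails. Since $1/\ee + 1/4 < 2/3$, the edge $e$ is sold with overall probability at least $x_e/(24k)$.
\end{proof}

\subsection{Ample Edges}

Let $P$ be the set of positive budgets. In this subsection an offer is a triple $a = (e,u,q)$, where $e$ is ample, $u \in e$ is the tail, and $q_a = q \in P$ satisfies $q \leq b_e$. It stands for selling $e$ with $u$ as its only priced item. As before, $\Out(u,q)$ is the set of offers with tail $u$ and price $q$. Now $\In(v)$ denotes the set of all offers whose edge contains $v$, including those with tail $v$.
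\begin{alignat}{2}
\textbf{maximize:} \quad & \sum_a q_a x_a \tag{LP-Ample} \label{lp:ample} \\
\textbf{subject to:} \quad & \sum_{q \in P} y_{u,q} \leq 1 && \quad \forall~u \in V \label{h:one} \\
& x_a \leq y_{u,q} && \quad \forall~u \in V,\ q \in P,\ a \in \Out(u,q) \label{h:edge} \\
& x(\Out(u,q) \cap \In(v)) \leq \mu_v \, y_{u,q} && \quad \forall~u, v \in V,\ q \in P \label{h:pair} \\
& x(\In(v)) \leq \mu_v && \quad \forall~v \in V \label{h:load} \\
& x, y \geq 0 \nonumber
\end{alignat}

This is not a relaxation: an edge of $F^*$ may spread its payment over $k$ items, and \eqref{h:load} leaves no room for all $k$ of the corresponding offers. We get around this by letting each vertex charge a large multiple of its optimal price with a correspondingly small probability.

\begin{lemma}\label{lem:amplelp}
The optimum of \eqref{lp:ample} is at least $\OPT_a/4$.
\end{lemma}
\begin{proof}
For $i \in \mathbb Z$, let $F_i$ be the set of ample edges $e \in F^*$ with $2^i \leq p^*(e) < 2^{i+1}$. If $F_i \neq \emptyset$, let $\pi_i \geq 2^i$ be the smallest budget in $F_i$. Start from $x = 0$ and $y = 0$. For each pair $(u,i)$ such that $u$ lies in an edge of $F_i$, add
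\[ \lambda_{u,i} = p^*(u)/2^{i+2} \]
to $y_{u,\pi_i}$, and also to $x_{(e,u,\pi_i)}$ for every $e \in F_i$ containing $u$.

Each such pair has $p^*(u) < 2^{i+1}$, so $\lambda_{u,i} < 1/2$. For fixed $u$, these values are dominated by a geometric series with ratio $1/2$, which gives \eqref{h:one}. Each addition preserves \eqref{h:edge}. It also preserves \eqref{h:pair}, because at most $\mu_v$ edges of $F_i$ contain $v$.

The offers on an edge $e \in F_i$ receive total value $\sum_{u \in e} \lambda_{u,i} = p^*(e)/2^{i+2} < 1/2$. As $F^*$ respects the capacities, \eqref{h:load} holds. These offers have price $\pi_i \geq 2^i$, so they contribute at least $p^*(e)/4$ to the objective.
\end{proof}

\begin{lemma}\label{lem:ample}
There is a randomized polynomial-time algorithm with expected revenue at least $\OPT_a/(768k)$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be optimal for \eqref{lp:ample}. Independently, each vertex $u$ takes the price $q \in P$ with probability $y_{u,q}/(4k)$, and takes the price 0 with the remaining probability. Then, for each $u$ with $p(u) = q > 0$, \emph{pick} each $a \in \Out(u,q)$ independently with probability $x_a/(16 y_{u,q})$. Overall, $a$ is picked with probability $x_a/(64k)$. \emph{Keep} a picked offer $a = (e,u,q)$ if
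\begin{enumerate}
\item[(i)] $u$ is the only vertex of $e$ with positive price,
\item[(ii)] for each $v \in e$, fewer than $\mu_v/2$ picked offers in $\In(v)$ have a tail other than $u$, and
\item[(iii)] for each $v \in e$, fewer than $\mu_v/2$ picked offers in $\In(v) \setminus \{a\}$ have tail $u$.
\end{enumerate}
Sell the edges of the kept offers. By (i), these edges are distinct, and each pays exactly the price of its offer, which is within its budget. If $\In(v)$ contains a kept offer, then by (ii) and (iii) it contains fewer than $\mu_v$ other picked offers. So the solution is feasible.

Condition on $a = (e,u,q)$ being picked. This fixes $p(u) = q$ and does not affect the prices of the other vertices or the picks of their offers. Condition (i) fails with probability at most $1/4$. By \eqref{h:load}, each count in (ii) has mean at most $\mu_v/(64k)$. By Markov's inequality and a union bound, (ii) fails with probability at most $1/32$.

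Each count in (iii) is a sum of independent 0/1 variables. By \eqref{h:pair}, its mean, and hence its variance, is at most $\mu_v/16$. By Chebyshev's inequality and a union bound, (iii) fails with probability at most
\[ \sum_{v \in e} \frac{\mu_v/16}{(7\mu_v/16)^2} = \frac{16}{49}\, \sigma(e) < \frac{16}{49}. \]
Since $\frac14 + \frac1{32} + \frac{16}{49} < \frac23$, the offer $a$ is kept with overall probability at least $x_a/(192k)$. Lemma \ref{lem:amplelp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Run the algorithms of Lemmas \ref{lem:scarce} and \ref{lem:ample} and return the better solution. Its expected revenue is at least
\[ \max\left\{ \frac{\OPT_s}{24k}, \frac{\OPT_a}{768k} \right\} \geq \frac{\OPT}{792k}. \qedhere \]
\end{proof}

We have not tried to optimize the constant.

\section{The Threshold for \lsp}\label{sec:lsp}

This section proves the two parts of Theorem \ref{thm:lsp}. In \lsp, the price of a vertex of $L$ can always be raised to the smallest budget among its sold edges, or set to 0 if it sells nothing. So we may assume that $p(u) \in P_u := \{0\} \cup \{b_e : e \in \delta(u)\}$ for $u \in L$. For $v \in R$ we put $P_v = \{0\}$.

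\subsection{The Algorithm}

Let $(x,y)$ be optimal for \eqref{lp:graph} with these lists. By Lemma \ref{lem:relax}, its value is at least the optimum of the \lsp instance. Draw the price of every $u \in L$ independently from $y_u$, and define $X_a$ as in Section \ref{sec:analysis} with $A = L$.

At each $v \in R$, scan $\In(v)$ from the highest price to the lowest, accepting as much of each $X_a$ as fits in the capacity $\mu_v$. The result is a fractional $\mu$-matching of affordable edges in a bipartite graph, so $\val(p)$ is at least its weight. For $\theta \geq 0$, let $\xi_{u,v,\theta}$ be $1/\mu_v$ times the total $X$-value of the offers with tail $u$, head $v$ and price greater than $\theta$. By \eqref{lp:pair}, this lies in $[0,1]$. Therefore
\[ \val(p) \geq \sum_{v \in R} \mu_v \int_0^\infty \min\Big\{1, \sum_{u \in L} \xi_{u,v,\theta}\Big\} \, d\theta \geq \Psi := \sum_{v \in R} \mu_v \int_0^\infty \Big(1 - \prod_{u \in L} (1 - \xi_{u,v,\theta})\Big) d\theta. \]
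Fix $v$ and $\theta$. The variables $\xi_{u,v,\theta}$ are independent over $u$, and by \eqref{eq:load} their means sum to some $s \leq 1$. So the last integrand has mean at least $1 - \ee^{-s} \geq (1 - 1/\ee) s$. Here $\mu_v s$ is the total $x$-value of the offers in $\In(v)$ with price greater than $\theta$. Offers with head in $L$ have price 0, so integrating and summing over $v$ gives
\[ \E[\Psi] \geq \left(1 - \frac1\ee\right) \sum_a q_a x_a. \]
Appendix \ref{app:derand} makes the algorithm deterministic.

\subsection{Hardness}

We use the following form of Feige's theorem on maximum coverage \cite{Feige98}, as stated in \cite[Section 2]{KPV13}.

\begin{theorem}[\cite{Feige98,KPV13}]\label{thm:feige}
For all $c_0, \eta > 0$, it is {\bf NP}-hard to distinguish the following two cases, given subsets $S_{g,j}$ of a universe $U$, where $1 \leq g \leq K$, $0 \leq j < T$, and $T$ is a constant.
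\begin{itemize}
\item {\bf Yes}: for some $j_1, \ldots, j_K$, the sets $S_{g,j_g}$ partition $U$.
\item {\bf No}: for every $\ell \leq c_0 K$, any $\ell$ of the sets cover at most $f(\ell) |U|$ elements, where $f(\ell) = 1 - (1-1/K)^\ell + \eta$.
\end{itemize}
\end{theorem}

Fix a small $\eta > 0$ and take $c_0 = \ln(1/\eta)$. Then $f(\ell) > 1$ for $\ell > c_0 K$, so the bound in the No case holds for every $\ell$. Instances with bounded $K$ can be solved by enumeration, so we may assume that $f(K) \leq 1 - 1/\ee + 2\eta$.

Let $M = \lceil 1/\eta \rceil$, and read the second index of $S_{g,j}$ modulo $T$. The side $L$ has a vertex $(g,s)$ of unlimited capacity for each $1 \leq g \leq K$ and $0 \leq s < T$. For each $z \in U$ and $0 \leq i < T$, the side $R$ has a block $R_{z,i}$ of $M^{T-i}$ vertices of capacity 1. If $z \in S_{g,s+i}$, join $(g,s)$ to every vertex of $R_{z,i}$ by an edge of budget $M^i$. This graph is simple and has polynomial size. A block yields revenue at most $M^T$.

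In the Yes case, give $(g,s)$ the price $M^i$, where $i = (j_g - s) \bmod T$. Consider a block $R_{z,i}$, and let $g$ be such that $z \in S_{g,j_g}$. The vertex $(g, (j_g - i) \bmod T)$ has price $M^i$ and is adjacent to the whole block. So every block can yield $M^T$, for a total of $T |U| M^T$.

In the No case, we may assume that every nonzero price is one of $M^0, \ldots, M^{T-1}$. Let $\ell_i$ be the number of vertices with price $M^i$, so $\sum_i \ell_i \leq TK$. For fixed $i$, at most $f(\ell_i)|U|$ of the blocks $R_{z,i}$ have a neighbour with price exactly $M^i$. In any other block $R_{z,i}$, each sold edge pays at most $M^{i-1}$, so the block yields at most $M^{T-1}$. As $f$ is concave and increasing, the revenue is at most
\[ |U| M^T \sum_{i=0}^{T-1} \left( f(\ell_i) + \frac1M \right) \leq T |U| M^T \left(1 - \frac1\ee + 3\eta\right). \]
Since $\eta$ is arbitrary, this completes the proof of Theorem \ref{thm:lsp}. \qed

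\section{Conclusion}

Without envy-freeness, limited supply leaves the approximability of graph pricing unchanged: the ratio 4 is achievable, and it is optimal under the Unique Games conjecture. For bundles of size at most $k$, the right ratio is $\Theta(k)$.

Our algorithm solves a large linear program, and it would be interesting to reach the ratio 4 combinatorially, for instance by local search. Lee's hard instances have unlimited supply, so the best ratio when all capacities are at most a constant $C \geq 2$ may be smaller than 4. The envy-free version with capacities is also untouched by our methods, since we rely on turning away customers who can pay.

\appendix

\section{Single-Item Customers}\label{app:loops}

Suppose a customer wants only the item $u$. Add a new vertex $u'$ of capacity 1 with the list $P_{u'} = \{0\}$, and replace the customer by an edge $uu'$ with the same budget. Do this for every such customer, and let $n$ count the new vertices as well. Solutions in which all new vertices have price 0 correspond exactly to solutions of the original instance.

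Give the original vertices the lists of Lemma \ref{lem:grid}. The proof of that lemma still applies, with $\OPT$ the optimum of the original instance. Lemma \ref{lem:relax} and Theorem \ref{thm:round} were proved for arbitrary lists containing 0, and Algorithm \ref{alg:round} only uses prices from the lists. So Theorem \ref{thm:main} holds for bundles of size at most two.

\section{Deterministic Versions of the Rounding}\label{app:derand}

We use the method of conditional expectations. In Algorithm \ref{alg:round}, let the \emph{state} of a vertex be either ``inactive'' or ``active with price $q$''. Expanding the products in \eqref{eq:phi} writes $\Phi$ as a sum of polynomially many terms, each depending on the states of at most three vertices.

Suppose the states of the vertices in a set $W$ have been fixed, and $j$ of them are active. Conditionally, $A \setminus W$ is a uniformly random subset of $V \setminus W$ of size $n/2 - j$, and its members draw their prices independently from $y$. So the conditional expectation of each term can be computed exactly by enumerating the joint states of its vertices.

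Process the vertices one at a time. Among the states of the current vertex that have positive conditional probability, choose one that maximizes the conditional expectation of $\Phi$. This expectation never decreases. We end with an outcome of positive probability for which $\Phi \geq \E[\Phi]$, and \eqref{eq:phi} holds for every such outcome.

For \lsp, fix the prices in $L$ one at a time in the same way, using $\Psi$ in place of $\Phi$. By independence, a conditional expectation of $\Psi$ is obtained by replacing $\xi_{u,v,\theta}$ with its mean for every $u$ whose price is not yet fixed. The integrand is a step function of $\theta$ whose breakpoints are budgets, so each integral is a sum of polynomially many terms.

\end{document}
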